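\documentclass{amsproc}
\usepackage{amssymb}
\usepackage{amsfonts}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\numberwithin{equation}{section}

\newcommand{\ps}{\mathfrak{p}_{\ast}}
\newcommand{\as}{\mathfrak{a}_{\ast}}
\newcommand{\Ch}{\mathcal{C}}
\newcommand{\Ot}{\mathcal{O}_{t}}

\begin{document}
\title[Transference of spherical multipliers]{A short proof of two-sided
transference for spherical multipliers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Gupta and Hare that transfers $L^{p}$
multipliers, in both directions, between a compact symmetric space $U/K$ and
its tangent space. Both directions rest on one limit formula, obtained by
raising finitely many matrix coefficients to high powers. The argument gives
the constant $1$ in each direction and needs no condition on the support of
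the kernel.
\end{abstract}

\maketitle

\section{Introduction}

Fix $1<p<\infty$, and let $q$ be the conjugate exponent. On the line and on
the circle, a bounded operator on $L^{p}$ that commutes with translations acts
by multiplying the Fourier transform by a bounded function $m$. We call $m$ an
$L^{p}$ multiplier and write $\Vert m\Vert_{p,p}$ for the norm of the
operator. A classical theorem of de Leeuw \cite{dL} links the two settings.

\begin{theorem}
\label{deL}
Let $m$ be bounded and continuous on $\mathbb{R}$, and put $m_{t}(n)=m(n/t)$
for $n\in\mathbb{Z}$ and $t>0$.

(1) If $m$ is a multiplier of $L^{p}(\mathbb{R})$, then every $m_{t}$ is a
multiplier of $L^{p}(\mathbb{T})$, and
$\Vert m_{t}\Vert_{p,p}\leq\Vert m\Vert_{p,p}$.

(2) If the $m_{t}$ are uniformly bounded multipliers of $L^{p}(\mathbb{T})$,
then $m$ is a multiplier of $L^{p}(\mathbb{R})$, and
$\Vert m\Vert_{p,p}\leq\sup_{t}\Vert m_{t}\Vert_{p,p}$.
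\end{theorem}

Both parts have non-commutative descendants. Strichartz \cite{Str} moved
invariant multipliers from a compact Lie algebra to the group, and Coifman and
Weiss \cite{CW} made transference by averaging into a general method. Stanton
\cite{St} proved a form of (2) for a compact symmetric space and its tangent
space. Contractions of Lie groups were used by Dooley and Gaudry \cite{DG} for
results of type (2), and by Dooley \cite{D} for results of type (1); see also
\cite{DGu}.

Gupta and Hare \cite{GH} found a formulation for $U/K$ in which the two parts
are converse to each other. They replace restriction by the limit relation
$m(Z)=\lim_{t}m_{t}([tZ])$, where $[tZ]$ is a highest weight obtained from
$tZ$ by rounding down. They prove (2) for continuous limits $m$, and (1) for
invariant integrable kernels supported near the origin, in each case up to
constant factors. Theorems \ref{down} and \ref{up} below contain these two
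results, which are Theorems 2 and 3 of \cite{GH}.

The purpose of this article is to prove them more simply. We keep two ideas
from \cite{GH}: for (2), testing on dilated functions and reading the Fourier
series as a Riemann sum; for (1), averaging over $U$, as in \cite{CW}. There
are three simplifications.

First, the limit of the spherical functions is reduced to
$(1+z/t)^{t}\rightarrow e^{z}$. This replaces the analytic continuation of the
Iwasawa projection, the results about it quoted from \cite{St}, and the
Campbell--Hausdorff formula. The limit itself is of Mehler--Heine type and goes
back to Stanton \cite{St} and Clerc \cite{C1}. The identity (\ref{product})
behind our proof is a polynomial form of the known Harish-Chandra type integral
for $U/K$ (see \cite{C2}), and powers of a matrix coefficient were used to
contract representations by Dooley and Rice \cite{DR}.

Second, in (2) the decay needed for dominated convergence comes from the
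smoothness of the test functions. So the multipliers are not regularized, there
is no second limit, and the H\"{o}rmander--Mihlin theorem on $U$, which
\cite{GH} invokes, is not needed.

Third, in (1) we write $m_{t}$ down explicitly and integrate over $U$ before
estimating anything. Invariance of Haar measure then takes the place of all the
Jacobian and volume estimates, and no auxiliary operators have to be built.

Apart from classical Fourier analysis, the proofs use only the textbook facts
stated in the next section.

\section{Fourier analysis on $U/K$ and its tangent space}

\subsection{Notation for the symmetric space}

Let $U$ be a compact, simply connected, semisimple Lie group, and let $K$ be
the fixed group of an involution of $U$. Write
$\mathfrak{u}=\mathfrak{k}\oplus\ps$, with $\ps=i\mathfrak{p}$, for the
corresponding splitting of the Lie algebra. Let $B$ be the Killing form, and
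put $|X|^{2}=-B(X,X)$ for $X\in\mathfrak{u}$. We abbreviate $Ad(k)X$ to $kX$,
and call a function on $\ps$ \textit{invariant} if it is $Ad(K)$-invariant.
Haar measures on $U$ and $K$ have mass one. Functions on $U/K$ are regarded as
right $K$-invariant functions on $U$. Inner products are linear in the first
variable.

Let $\mathfrak{a}\subseteq\mathfrak{p}$ be maximal abelian, and put
$\as=i\mathfrak{a}$, $D=\dim\mathfrak{p}$ and $r=\dim\mathfrak{a}$. Extend
$\mathfrak{a}$ to a Cartan subalgebra and order the roots compatibly. Let
$\Phi^{+}$ consist of the positive roots that do not vanish on $\mathfrak{a}$,
and let $\mathfrak{n}^{-}$ be the sum of the root spaces of their negatives.
The Iwasawa decomposition of the Lie algebra \cite[Ch.~VI]{H1} reads
\begin{equation}
\mathfrak{u}^{\mathbb{C}}=\mathfrak{n}^{-}\oplus\mathfrak{a}^{\mathbb{C}}
\oplus\mathfrak{k}^{\mathbb{C}},\qquad\text{so that }|\Phi^{+}|=D-r.
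\label{Iwasawa}
\end{equation}

Every $K$-orbit in $\ps$ meets the closed chamber
\begin{equation*}
\Ch=\{Z\in\as:\alpha(iZ)\geq0\text{ for all }\alpha\in\Phi^{+}\}
\end{equation*}
in exactly one point. Since $K$ is compact, the resulting map
$\ps\rightarrow\Ch$ is continuous. Thus a function on $\Ch$ has a unique
invariant extension, and the extension is continuous if the function is. For
integrable $f$ we have the polar coordinate formula \cite[Ch.~I, \S 5]{H2}
\begin{equation}
\int_{\ps}f(X)\,dX=c_{0}\int_{\Ch}\int_{K}f(kZ)\,\omega(Z)\,dk\,dZ,
\qquad\omega(Z)=\prod_{\alpha\in\Phi^{+}}\alpha(iZ),
\label{polar}
\end{equation}
where $c_{0}>0$ depends on the normalization of the Lebesgue measures.

\subsection{Euclidean multipliers}

For $f\in L^{1}(\ps)$, put $\widehat{f}(Z)=\int f(X)e^{-iB(Z,X)}dX$. A bounded
measurable function $m$ defines an operator $T_{m}$ on $L^{2}(\ps)$ by
$\widehat{T_{m}f}=m\widehat{f}$. It is an $L^{p}$ \textit{multiplier} if the
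$L^{p}$ operator norm $\Vert m\Vert_{p,p}$ of $T_{m}$ is finite. For
$\xi\in L^{1}(\ps)$, the operator $T_{\widehat{\xi}}$ is convolution with
$\xi$, and its norm is also written $\Vert\xi\Vert_{p,p}$.

\subsection{Spherical multipliers}

We identify $\lambda\in\as$ with the linear form $iB(\lambda,\cdot)$. By the
Cartan--Helgason theorem (\cite[Ch.~V, \S 4]{H2}, \cite[Ch.~II, \S 4]{H3}),
there is a basis $\sigma_{1},\dots,\sigma_{r}$ of $\as$ such that
$\Ch=\{\sum z_{j}\sigma_{j}:z_{j}\geq0\}$ and
\begin{equation*}
\Lambda=\Big\{\sum n_{j}\sigma_{j}:n_{j}=0,1,2,\dots\Big\}
\end{equation*}
is the set of highest weights of the irreducible representations having a
non-zero $K$-fixed vector. We take $dZ=dz_{1}\cdots dz_{r}$ on $\Ch$.

For $\lambda\in\Lambda$, let $(\pi_{\lambda},V_{\lambda})$ be the
corresponding unitary representation and $d_{\lambda}$ its degree. Its
$K$-fixed vectors are the multiples of a unit vector $v_{\lambda}$. The
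\textit{spherical function} is
$\phi_{\lambda}(u)=\langle\pi_{\lambda}(u)v_{\lambda},v_{\lambda}\rangle$, and
$|\phi_{\lambda}|\leq1$. Let $E_{\lambda}$ be the space of functions
$u\mapsto\langle\pi_{\lambda}(u)v_{\lambda},w\rangle$, $w\in V_{\lambda}$. By
the Peter--Weyl theorem, these spaces are mutually orthogonal and their span is
dense in $C(U/K)$. The orthogonal projection onto $E_{\lambda}$ is
\begin{equation}
P_{\lambda}F(y)=d_{\lambda}\int_{U}F(x)\phi_{\lambda}(x^{-1}y)\,dx.
\label{proj}
\end{equation}
Since $\int_{K}\pi_{\lambda}(kx)v_{\lambda}\,dk=\phi_{\lambda}(x)v_{\lambda}$,
we also have
\begin{equation}
\int_{K}F(ukx)\,dk=\phi_{\lambda}(x)F(u)\qquad(F\in E_{\lambda},\ u,x\in U).
\label{mean}
\end{equation}

Let $\Delta$ be the Laplacian of the metric on $U/K$ given by $-B$, and let
$\delta$ be half the sum of the positive roots. Weyl's dimension formula and
the formula for the Casimir eigenvalue \cite[Ch.~V]{Kn} say that
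\begin{gather}
d_{\lambda}=\prod_{\alpha\in\Phi^{+}}
\Big(1+\frac{\alpha(i\lambda)}{\langle\alpha,\delta\rangle}\Big),
\label{Weyl}\\
\Delta=-\kappa_{\lambda}\text{ on }E_{\lambda},\qquad\text{where }
\kappa_{\lambda}=|\lambda|^{2}+2\delta(i\lambda)\geq|\lambda|^{2}.
\label{Casimir}
\end{gather}
(In (\ref{Weyl}), the positive roots outside $\Phi^{+}$ contribute the factor
$1$.)

A bounded function $m$ on $\Lambda$ is a \textit{spherical multiplier} of
$L^{p}(U/K)$ if $T_{m}=\sum m(\lambda)P_{\lambda}$ has finite $L^{p}$ operator
norm, again denoted $\Vert m\Vert_{p,p}$. Each $m(\lambda)$ is an eigenvalue of
$T_{m}$, so $|m(\lambda)|\leq\Vert m\Vert_{p,p}$.

\section{Bounds on $U/K$ pass to $\ps$}

\subsection{Notation}

The map $X\mapsto(\exp X)K$ is a diffeomorphism from a ball
$\Omega\subseteq\ps$ about $0$ onto an open subset of $U/K$. In this chart the
invariant measure is $J(X)\,dX$, with $J$ smooth and positive. We normalize
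$dX$ so that $J(0)=1$.

For $t>0$ and $Z=\sum z_{j}\sigma_{j}\in\Ch$, put
\begin{equation*}
[tZ]=\sum\lfloor tz_{j}\rfloor\sigma_{j}\in\Lambda.
\end{equation*}
This weight is written $\lambda_{[itZ]}$ in \cite{GH}. Note that
$[tZ]/t=Z+O(1/t)$, uniformly in $Z$. Finally, put
$\Ot=\{X\in\ps:|X|\leq t^{1/3}\}$ and
\begin{equation*}
\phi_{\lambda}^{t}(X,Y)=\phi_{\lambda}\big(\exp(-X/t)\exp(Y/t)\big),\qquad
\mathcal{J}(Z,X)=\int_{K}e^{iB(Z,kX)}\,dk.
\end{equation*}

\subsection{The analogue of part (2) of Theorem \ref{deL}}

\begin{theorem}
\label{down}
Let $1<p<\infty$, and let $\{m_{t}\}_{t>0}$ be spherical multipliers of
$L^{p}(U/K)$ with $\sup_{t}\Vert m_{t}\Vert_{p,p}<\infty$. Suppose that
\begin{equation*}
m(Z)=\lim_{t\rightarrow\infty}m_{t}([tZ])
\end{equation*}
exists for every $Z\in\Ch$. Then the invariant extension of $m$, which is
continuous if $m$ is, is a multiplier of $L^{p}(\ps)$, and
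\begin{equation*}
\Vert m\Vert_{p,p}\leq\liminf_{t\rightarrow\infty}\Vert m_{t}\Vert_{p,p}.
\end{equation*}
\end{theorem}

The following lemma is used for both directions. We prove it after the theorem.

\begin{lemma}
\label{limit}
As $t\rightarrow\infty$,
\begin{equation*}
\phi_{[tZ]}^{t}(X,Y)=\mathcal{J}(Z,Y-X)+O(t^{-1/3}),
\end{equation*}
uniformly for $X,Y\in\Ot$ and for $Z$ in any bounded subset of $\Ch$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{down}]
The function $m$ is bounded, and it is measurable as a limit of step functions.
Fix $f,g\in C_{c}^{\infty}(\ps)$. For large $t$, define
$f_{t}\in C^{\infty}(U/K)$ to be $t^{D}f(tX)/J(X)$ in the chart $\Omega$ and
zero elsewhere. Define $g_{t}$ in the same way. Thus $f_{t}$ is the density of
the image of $f(X)\,dX$ under $X\mapsto\exp(X/t)K$, and (\ref{proj}) gives
\begin{equation}
\langle P_{\lambda}f_{t},g_{t}\rangle
=d_{\lambda}\iint f(X)\overline{g(Y)}\,\phi_{\lambda}^{t}(X,Y)\,dX\,dY.
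\label{coef}
\end{equation}
Moreover $\Vert f_{t}\Vert_{p}^{p}=t^{D(p-1)}\int|f(X)|^{p}J(X/t)^{1-p}dX$, and
similarly for $g_{t}$ and $q$. Hence
\begin{equation}
t^{-D}\Vert f_{t}\Vert_{p}\Vert g_{t}\Vert_{q}\rightarrow
\Vert f\Vert_{p}\Vert g\Vert_{q}.
\label{norms}
\end{equation}
By H\"{o}lder's inequality and duality, it therefore suffices to prove that
\begin{equation}
t^{-D}\langle T_{m_{t}}f_{t},g_{t}\rangle\rightarrow\langle T_{m}f,g\rangle.
\label{goal}
\end{equation}

For each $\lambda\in\Lambda$, the set $\{Z\in\Ch:[tZ]=\lambda\}$ has measure
$t^{-r}$. So
\begin{equation}
t^{-D}\langle T_{m_{t}}f_{t},g_{t}\rangle=\int_{\Ch}m_{t}([tZ])h_{t}(Z)\,dZ,
\qquad h_{t}(Z)=t^{r-D}\langle P_{[tZ]}f_{t},g_{t}\rangle.
\label{Riemann}
\end{equation}
The product (\ref{Weyl}) has $D-r$ factors. Hence, for $t\geq1$, the quantity
$t^{r-D}d_{[tZ]}$ is at most $C(1+|Z|)^{D-r}$, and it tends to $c_{1}\omega(Z)$
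with $c_{1}=\prod_{\alpha\in\Phi^{+}}\langle\alpha,\delta\rangle^{-1}$. By
(\ref{coef}) and Lemma \ref{limit},
\begin{equation}
h_{t}(Z)\rightarrow c_{1}\omega(Z)\int_{K}\widehat{f}(kZ)
\overline{\widehat{g}(kZ)}\,dk\qquad(Z\in\Ch).
\label{pointwise}
\end{equation}

To dominate $h_{t}$, put $L_{t}=(1-t^{-2}\Delta)^{D}$. In the chart, $\Delta$
has smooth coefficients, and the derivatives of $f_{t}$ of order at most $n$
are $O(t^{D+n})$. So $L_{t}f_{t}$ is $O(t^{D})$, and it is supported on a set
of measure $O(t^{-D})$. Thus $\Vert L_{t}f_{t}\Vert_{1}$ stays bounded, as does
$\Vert g_{t}\Vert_{1}=\Vert g\Vert_{1}$. By (\ref{Casimir}), the symmetry of
$\Delta$, and (\ref{proj}),
\begin{equation*}
(1+|\lambda/t|^{2})^{D}|\langle P_{\lambda}f_{t},g_{t}\rangle|
\leq|\langle P_{\lambda}L_{t}f_{t},g_{t}\rangle|
\leq d_{\lambda}\Vert L_{t}f_{t}\Vert_{1}\Vert g_{t}\Vert_{1}\leq Cd_{\lambda}.
\end{equation*}
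Taking $\lambda=[tZ]$ gives $|h_{t}(Z)|\leq C'(1+|Z|)^{-D-r}$, with $C'$
independent of $Z$ and of large $t$. This bound is integrable on $\Ch$.

Now apply dominated convergence in (\ref{Riemann}). By (\ref{pointwise}),
(\ref{polar}) and Plancherel's theorem,
\begin{equation*}
t^{-D}\langle T_{m_{t}}f_{t},g_{t}\rangle\rightarrow
\frac{c_{1}}{c_{0}}\int_{\ps}m\,\widehat{f}\,\overline{\widehat{g}}
=c\,\langle T_{m}f,g\rangle,
\end{equation*}
where $c$ does not depend on $f$, $g$ or the family $\{m_{t}\}$. Take
$m_{t}\equiv1$ and $g=f\neq0$. The left side is then
$t^{-D}\Vert f_{t}\Vert_{2}^{2}$, which tends to $\Vert f\Vert_{2}^{2}$ by
(\ref{norms}) with exponent $2$. So $c=1$, and (\ref{goal}) follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{limit}]
Write $\pi_{j},v_{j}$ for $\pi_{\sigma_{j}},v_{\sigma_{j}}$, and let $w_{j}$ be
a highest weight vector of $\pi_{j}$. Weight spaces are orthogonal and
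$\mathfrak{n}^{-}$ lowers weights. So for every vector $v$,
\begin{equation}
\langle\pi_{j}(N)v,w_{j}\rangle=0,\qquad
\langle\pi_{j}(H)v,w_{j}\rangle=iB(\sigma_{j},H)\langle v,w_{j}\rangle
\label{top}
\end{equation}
whenever $N\in\mathfrak{n}^{-}$ and $H\in\mathfrak{a}^{\mathbb{C}}$. By
(\ref{Iwasawa}) and the Poincar\'{e}--Birkhoff--Witt theorem, $v_{j}$ generates
the whole representation space under
$\mathfrak{n}^{-}\oplus\mathfrak{a}^{\mathbb{C}}$. Hence (\ref{top}) forces
$\langle v_{j},w_{j}\rangle\neq0$. Scale $w_{j}$ so that
$\langle v_{j},w_{j}\rangle=1$, and put
\begin{equation*}
e_{j}(u)=\langle\pi_{j}(u)v_{j},w_{j}\rangle\qquad(u\in U).
\end{equation*}

We claim that, for $\lambda=\sum n_{j}\sigma_{j}\in\Lambda$,
\begin{equation}
\phi_{\lambda}(u)=\int_{K}\prod_{j=1}^{r}e_{j}(kuk^{-1})^{n_{j}}\,dk.
\label{product}
\end{equation}
Put $\tau=\bigotimes\pi_{j}^{\otimes n_{j}}$,
$v=\bigotimes v_{j}^{\otimes n_{j}}$ and $w=\bigotimes w_{j}^{\otimes n_{j}}$.
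Then $v$ is $K$-fixed, and $w$ is a highest weight vector generating a copy of
$V_{\lambda}$. The right side of (\ref{product}) equals
$\langle\tau(u)v',w'\rangle$, where $v'$ is the orthogonal projection of $v$
onto that copy and $w'=\int_{K}\tau(k)w\,dk$. Both $v'$ and $w'$ are $K$-fixed
vectors of the copy, so the right side is a multiple of $\phi_{\lambda}(u)$.
Both sides equal $1$ at the identity, which proves the claim.

Next, $\langle\pi_{j}(X)v_{j},w_{j}\rangle=iB(\sigma_{j},X)$ for all
$X\in\mathfrak{u}^{\mathbb{C}}$. Indeed, the two sides agree on
$\mathfrak{a}^{\mathbb{C}}$ by (\ref{top}), and both vanish on
$\mathfrak{n}^{-}$ and on $\mathfrak{k}^{\mathbb{C}}$. If $X,Y\in\Ot$, then
$X/t$ and $Y/t$ are $O(t^{-2/3})$, so multiplying two exponential series gives
\begin{align*}
e_{j}\big(\exp(-X/t)\exp(Y/t)\big)
&=1+\tfrac{i}{t}B(\sigma_{j},Y-X)+O(t^{-4/3})\\
&=\exp\big(\tfrac{i}{t}B(\sigma_{j},Y-X)+O(t^{-4/3})\big).
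\end{align*}
Raise this to the power $\lfloor tz_{j}\rfloor=tz_{j}+O(1)$ and multiply over
$j$. Since $B(Z,Y-X)$ is real, the result is $e^{iB(Z,Y-X)}+O(t^{-1/3})$,
uniformly for bounded $Z$. Conjugating by $k$ replaces $X,Y$ by $kX,kY\in\Ot$,
so the lemma follows from (\ref{product}).
\end{proof}

Stanton's theorem \cite[Thm.~2.5]{St} is the case
$m_{t}(\lambda)=m(\lambda/t)$ of Theorem \ref{down}, with $m$ continuous.

\section{Bounds on $\ps$ pass to $U/K$}

We turn to the analogue of part (1) of Theorem \ref{deL}. Here $|S|$ denotes
the Lebesgue measure of $S\subseteq\ps$.

\begin{theorem}
\label{up}
Let $1<p<\infty$, and let $\xi\in L^{1}(\ps)$ be invariant. For $t>0$ and
$\lambda\in\Lambda$, put
\begin{equation}
m_{t}(\lambda)=\frac{1}{|\Ot|}\int_{\Ot}\int_{\Ot}
\xi(X-Y)\,\phi_{\lambda}^{t}(X,Y)\,dY\,dX.
\label{mt}
\end{equation}
Then $m_{t}([tZ])\rightarrow\widehat{\xi}(Z)$ as $t\rightarrow\infty$,
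uniformly on bounded subsets of $\Ch$. Each $m_{t}$ is a spherical multiplier
of $L^{p}(U/K)$, and
\begin{equation*}
\sup_{t}\Vert m_{t}\Vert_{p,p}=\lim_{t\rightarrow\infty}\Vert m_{t}\Vert_{p,p}
=\Vert\xi\Vert_{p,p}.
\end{equation*}
\end{theorem}

\begin{proof}
Clearly $|m_{t}(\lambda)|\leq\Vert\xi\Vert_{1}$. Fix $t$. For $F\in C(U/K)$ and
$u\in U$, let $F_{u}$ be the function on $\ps$ that equals $F(u\exp(X/t))$ for
$X\in\Ot$ and vanishes elsewhere. Integrating in $u$ first and using the
invariance of Haar measure, we get
\begin{equation}
\int_{U}\Vert F_{u}\Vert_{p}^{p}\,du=|\Ot|\,\Vert F\Vert_{p}^{p},
\label{iso}
\end{equation}
and likewise for $q$.

Let $F\in E_{\lambda}$, $G\in C(U/K)$ and $x,y\in U$. Substituting $ukx^{-1}$
for $u$, averaging over $k\in K$ and applying (\ref{mean}) gives
\begin{equation*}
\int_{U}F(uy)\overline{G(ux)}\,du=\phi_{\lambda}(x^{-1}y)\langle F,G\rangle.
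\end{equation*}
Take $x=\exp(X/t)$ and $y=\exp(Y/t)$, multiply by $\xi(X-Y)$, and integrate
over $\Ot\times\Ot$. By Fubini's theorem and (\ref{mt}),
\begin{equation*}
\langle T_{m_{t}}F,G\rangle
=\frac{1}{|\Ot|}\int_{U}\langle\xi\ast F_{u},G_{u}\rangle\,du.
\end{equation*}
By linearity, this holds for every $F$ in the span of the $E_{\lambda}$.
H\"{o}lder's inequality, first on $\ps$ and then on $U$, together with
(\ref{iso}), now gives
\begin{equation*}
|\langle T_{m_{t}}F,G\rangle|
\leq\frac{\Vert\xi\Vert_{p,p}}{|\Ot|}\int_{U}\Vert F_{u}\Vert_{p}
\Vert G_{u}\Vert_{q}\,du
\leq\Vert\xi\Vert_{p,p}\Vert F\Vert_{p}\Vert G\Vert_{q}.
\end{equation*}
By density, $\Vert m_{t}\Vert_{p,p}\leq\Vert\xi\Vert_{p,p}$.

Next, insert Lemma \ref{limit} in (\ref{mt}) and put $W=X-Y$. Uniformly for
bounded $Z$,
\begin{equation*}
m_{t}([tZ])=\int_{\ps}\xi(W)\mathcal{J}(Z,-W)
\frac{|\Ot\cap(\Ot+W)|}{|\Ot|}\,dW+O(t^{-1/3}\Vert\xi\Vert_{1}).
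\end{equation*}
The fraction lies in $[0,1]$ and tends to $1$ for each $W$, and
$|\mathcal{J}|\leq1$. So the integral tends, uniformly in $Z$, to
$\int\xi(W)\mathcal{J}(Z,-W)\,dW$. This equals $\widehat{\xi}(Z)$ because $\xi$
is invariant. Finally, $\widehat{\xi}$ is invariant, so Theorem \ref{down}
gives $\Vert\xi\Vert_{p,p}\leq\liminf_{t}\Vert m_{t}\Vert_{p,p}$.
\end{proof}

This completes the proof of the theorem of Gupta and Hare. Since no constant is
lost and the support of $\xi$ is arbitrary, a routine approximation also
removes the assumption that the kernel is integrable.

\begin{corollary}
Let $1<p<\infty$. A continuous invariant function $m$ on $\ps$ is an $L^{p}$
multiplier if and only if $m(Z)=\lim_{t}m_{t}([tZ])$ on $\Ch$ for some
uniformly bounded family of spherical multipliers of $L^{p}(U/K)$. The family
can be chosen so that $\sup_{t}\Vert m_{t}\Vert_{p,p}=\Vert m\Vert_{p,p}$.
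\end{corollary}

\begin{proof}
One direction is Theorem \ref{down}. For the other, let $\gamma_{n}$ be the
probability density proportional to $e^{-n|Z|^{2}}$, and define invariant
Schwartz functions $\xi_{n}$ by
\begin{equation*}
\widehat{\xi_{n}}(Z)=e^{-|Z|^{2}/n}(m\ast\gamma_{n})(Z).
\end{equation*}
Then $\widehat{\xi_{n}}\rightarrow m$ pointwise. Translates of $m$ have the
same multiplier norm as $m$, and $e^{-|Z|^{2}/n}$ is the Fourier transform of a
probability measure, so $\Vert\xi_{n}\Vert_{p,p}\leq\Vert m\Vert_{p,p}$.

Let $m_{t}^{(n)}$ be given by (\ref{mt}) with $\xi=\xi_{n}$. Choose
$t_{n}\uparrow\infty$ so that
$|m_{t}^{(n)}([tZ])-\widehat{\xi_{n}}(Z)|\leq1/n$ for $t\geq t_{n}$ and
$|Z|\leq n$. Put $m_{t}=m_{t}^{(n)}$ for $t_{n}\leq t<t_{n+1}$, and $m_{t}=0$
for $t<t_{1}$. Then $m_{t}([tZ])\rightarrow m(Z)$ and
$\sup_{t}\Vert m_{t}\Vert_{p,p}\leq\Vert m\Vert_{p,p}$. Equality holds by
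Theorem \ref{down}.
\end{proof}

\end{document}
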